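\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof that $\PU(n,1)$ has involution length four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Yang recently proved that $\PU(n,1)$ has involution length $4$ for
$n\ge3$. The case $n=2$ is due to Paupert and Will. We give a short,
self-contained proof for all $n\ge2$. The upper bound comes from a single
induction with a $2\times2$ matrix, and uses neither square roots nor the
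classification of isometries. The lower bound comes from the dimension of one
positive definite subspace.
\end{abstract}

\section{Introduction}

An \emph{involution} is a group element whose square is $1$. We allow the
identity, so a product of $k$ involutions is the same as a product of at most
$k$ nontrivial involutions. The group $\PU(n,1)$ is the group of holomorphic
isometries of complex hyperbolic $n$-space.

\begin{theorem}\label{thm:main}
For every $n\ge2$, the involution length of $\PU(n,1)$ is $4$. That is, every
element is a product of four involutions of $\PU(n,1)$, and some element is not
a product of three.
\end{theorem}

\paragraph{Previous results.}
Paupert and Will \cite{PW} proved the case $n=2$ by studying chambers in the
space of conjugacy classes. For $n\ge3$ they showed that the length lies between
$3$ and $8$. As noted in \cite{WY}, a 1997 result of B\"unger gives the upper
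bound $5$. Wang and Yang \cite[Theorem 1.1]{WY} proved Theorem~\ref{thm:main}
for $n\ge3$, and theirs is the only earlier proof we know of.

Wang and Yang obtain the upper bound by showing that every element has a square
root which is a product of three involutions. They classify isometries into four
types, compute ranges of phases for three of these types, give a separate
construction for the fourth, and finish with a spectral pairing criterion. Their
lower bound consists of an eigenvalue count for $n\ge4$ and a separate case
analysis for $n=3$.

\paragraph{What is new.}
The contribution of this paper is a simpler proof, given in full in
Sections~\ref{sec:upper} and~\ref{sec:lower}.
\begin{itemize}
\item For the upper bound we factor a suitable lift of the element directly into
two block diagonal matrices, each a product of two involutions. All nonidentity
elements are treated by the same argument. No normal form, square root or
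spectral pairing criterion is needed.
\item For the lower bound we use the point rotations and the eigenvalue pairing
of \cite{WY}, but count positive dimensions only. This treats all $n\ge3$ at
once. A few more lines give $n=2$, without the chamber analysis of \cite{PW}.
\end{itemize}
Our factorization is an indefinite version of the CMV factorization of unitary
matrices \cite{BE,CMV} (see also \cite[Section 10]{S}), with blocks normalized to
have determinant $1$. Overlapping $2\times2$ blocks are also the usual way to
write a diagonal matrix of $\SU(m)$ as a product of four unitary involutions;
see \cite{R,GT}.

The square-root theorem of \cite{WY} is thus not needed for
Theorem~\ref{thm:main}. Since it has its own interest, the appendix gives a
shorter proof of it and of its corollary on commutators.

\paragraph{Conventions.}
Let $V$ be a Hermitian space of signature $(n,1)$, with form linear in the second
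variable. A nonzero vector $v$ is \emph{positive}, \emph{null} or \emph{negative}
according to the sign of $\ip vv$. The symbol $\oplus$ denotes an orthogonal sum.
By rescaling, every element of $\PU(n,1)$ lifts to $\SU(V)$, and every involution
lifts to an involution in $\U(V)$. We use two elementary facts.
\begin{itemize}
\item[(F1)] If $p$ is negative, then $p^\perp$ is positive definite. If $e$ is
null, then every $x\in e^\perp\setminus\C e$ is positive (because the plane
$\spn(e,x)$ meets $p^\perp$ nontrivially).
\item[(F2)] Eigenvectors of a unitary map with eigenvalues $\alpha,\beta$ are
orthogonal unless $\bar\alpha\beta=1$. In particular, an eigenvector is null if
its eigenvalue is off the unit circle.
\end{itemize}
A unitary map is \emph{bireflectional} if it is a product of two unitary
involutions. Inverses and orthogonal sums of bireflectional maps are
bireflectional.

\section{Four involutions suffice}\label{sec:upper}

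\begin{lemma}\label{lem:plane}
Let $P$ be a Hermitian plane and $B\in\SU(P)$. Suppose that $P$ is positive
definite, or that $P$ has signature $(1,1)$ and $\tr B\in\R\setminus[-2,2]$.
Then $B$ is bireflectional.
\end{lemma}

\begin{proof}
In both cases $B$ has an eigenbasis $e,f$ with eigenvalues $t,t^{-1}$. In the
first case take it orthonormal. In the second, $t$ is real and $t\ne\pm1$, so
$e,f$ are null, and we scale them so that $\ip ef=1$. Either way, the linear map
$J$ exchanging $e$ and $f$ is a unitary involution with $JBJ=B^{-1}$. Hence
$(JB)^2=1$ and $B=J\cdot JB$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $E=\C u\oplus u^\perp$ be a Hermitian space with $\ip uu=\varepsilon=\pm1$
and $u^\perp$ positive definite. Let $A\in\SU(E)$, and if $\varepsilon=-1$ assume
that $|\Re\ip u{Au}|>1$. Then
\[
A=L\,(1_{\C u}\oplus M),
\]
where $L$ is bireflectional on $E$ and $M$ is bireflectional on $u^\perp$.
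\end{lemma}

\begin{proof}
We use induction on $\dim E$. If $\dim E=1$, then $A=1$. Otherwise write
$Au=au+bw$, where $b\ge0$ and $w$ is a unit vector in $u^\perp$. Then
$|a|^2+\varepsilon b^2=1$. So, in the basis $u,w$ of the plane $P=\spn(u,w)$,
\[
B=\begin{pmatrix}a&-\varepsilon b\\ b&\bar a\end{pmatrix}
\]
is an element of $\SU(P)$ with $Bu=Au$. Its trace is
$2\Re a=2\varepsilon\Re\ip u{Au}$, so $B$ is bireflectional by
Lemma~\ref{lem:plane}.

The unitary map $A^{-1}(B\oplus1_{P^\perp})$ fixes $u$ and has determinant $1$.
Apply the induction hypothesis to its restriction to $u^\perp=\C w\oplus P^\perp$
and to the vector $w$. As $\ip ww=1$, there is no condition to check. We obtain
\[
A^{-1}(B\oplus1_{P^\perp})=(1_{\C u}\oplus L_1)(1_P\oplus M_1),
\]
with $L_1$ bireflectional on $u^\perp$ and $M_1$ bireflectional on $P^\perp$.
Rearranging gives
\[
A=(B\oplus M_1^{-1})(1_{\C u}\oplus L_1^{-1}).\qedhere
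\]
\end{proof}

\begin{lemma}\label{lem:null}
If $A$ is a nonscalar unitary map of a space of signature $(m,1)$, then
$\ip e{Ae}\ne0$ for some null vector $e$.
\end{lemma}

\begin{proof}
Otherwise every null vector is an eigenvector, by (F1). Fix $p$ with $\ip pp=-1$.
For each unit vector $w\perp p$, the plane $\spn(p,w)$ then contains three
pairwise independent eigenvectors $p+w$, $p-w$, $p+iw$, so $A$ is scalar on it.
These planes all contain $p$ and cover the space, so $A$ is scalar.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Lift a nonidentity element to $A\in\SU(V)$, and choose a null vector $e$ with
$\ip e{Ae}\ne0$. Since $n+1\ge3$, we can multiply $A$ by an $(n+1)$st root of
unity so that $\Re\ip e{Ae}<0$. As $v$ tends to $e$ through negative vectors,
\[
\frac{|\Re\ip v{Av}|}{|\ip vv|}\longrightarrow\infty .
\]
So some $u$ with $\ip uu=-1$ satisfies $|\Re\ip u{Au}|>1$. By
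Lemma~\ref{lem:factor}, $A$ is a product of four unitary involutions.
\end{proof}

\section{Three involutions do not suffice}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\lambda=e^{2\pi i/3}$ and let $p$ be a negative vector. Let $R$ be the map
that fixes $p$ and equals $\lambda$ on $p^\perp$. Suppose that its class in
$\PU(n,1)$ is a product of three involutions. Then
\[
\zeta R=I_1I_2J
\]
with unitary involutions $I_1,I_2,J$ and $|\zeta|=1$. Put $D=I_1I_2=\zeta RJ$ and
$\beta=\zeta\lambda$. Taking determinants gives $\zeta^{n+1}\lambda^n=\pm1$, that
is, $\beta^{n+1}=\pm\lambda$. Since $\lambda^4\ne1$, we have $\beta^4\ne1$.

The subspace $W=\{p,Jp\}^\perp$ is positive definite, is $J$-invariant, and has
dimension at least $n-1$. On $W$ we have $D=\beta J$, so $D^2=\beta^2$. Since
$I_1DI_1=D^{-1}$, we have $D^2=\beta^{-2}$ on $I_1W$. By (F2), $W\perp I_1W$.
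Thus $W\oplus I_1W$ is positive definite, and so
\[
2(n-1)\le\dim(W\oplus I_1W)\le n .
\]
This is a contradiction for every $n\ge3$.

If $n=2$, then $W\oplus I_1W$ is a positive definite plane. It is invariant under
$I_1$ and $D$, hence under $I_2$. Its orthogonal complement is a line $\C v$ with
$\ip vv=-1$, on which $I_1$ and $I_2$ act by signs. So $Dv=\pm v$, and
\[
\ip v{\zeta Rv}=\ip v{DJv}=\pm\ip v{Jv}
\]
is real, because $J$ is self-adjoint. Let $s\ge0$ be the squared norm of the
component of $v$ in $p^\perp$. Then $\ip v{\zeta Rv}=-\zeta z$, where
$z=1+s(1-\lambda)$ is nonzero and has argument in $(-\pi/6,0]$. But
$\zeta^6=\lambda^{-4}=e^{-2\pi i/3}$, so $(\zeta z)^6$ has argument in
$(-5\pi/3,-2\pi/3]$. Hence $\zeta z$ is not real, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Square roots and commutators}

The following is \cite[Theorem 1.2 and Corollary 1.3]{WY}. For $n=2$ it goes back
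to \cite{PW}.

\begin{theorem}\label{thm:root}
Let $n\ge2$. Every $g\in\PU(n,1)$ is the square of a product of three
involutions, and three cannot be replaced by two. Moreover, $g=xyx^{-1}y^{-1}$
for some $x,y$ that are conjugated to their inverses by the same nontrivial
involution.
\end{theorem}

Here we follow the plan of \cite{WY}: treat a small indefinite invariant
subspace, then add positive planes one at a time. The saving is that
Lemma~\ref{lem:rootplane} treats elliptic, loxodromic, parabolic and positive
definite planes together, with no computation of phases.
Lemmas~\ref{lem:swap} and~\ref{lem:block} are standard (for the latter see
\cite{CG}), and we include their proofs.

\begin{lemma}\label{lem:swap}
Suppose that $\ip xx=\ip yy$, that $\ip xy$ is real, and that these two numbers
are not both zero. Then some unitary involution maps $x$ to $y$.
\end{lemma}

\begin{proof}
The vectors $x\pm y$ are orthogonal, and their squared norms $2\ip xx\pm2\ip xy$
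are not both zero. Take the reflection along one of nonzero norm. This reflection
or its negative fixes $x+y$ and negates $x-y$.
\end{proof}

\begin{lemma}\label{lem:rootplane}
Let $G$ be a unitary map of a plane $P$. Suppose that $P$ is positive definite,
or that $P$ has signature $(1,1)$ and $\Re\ip e{Ge}<0$ for some null $e$. Then
there are $B,K\in\U(P)$ with $B^2=G$, $K^2=1$ and $KB=1\oplus q$, where $q$ is a
scalar acting on a positive line.
\end{lemma}

\begin{proof}
Write $G=\mu^2G_0$ with $G_0\in\SU(P)$, and let $\tau=\tr G_0$. Then
$G_0+G_0^{-1}=\tau$, so $\tau$ is real. Replacing $(\mu,G_0)$ by $(i\mu,-G_0)$ if
necessary, we have $\tau\ge0$. Then $B=\mu(G_0+1)/\sqrt{\tau+2}$ is a unitary
square root of $G$. Consider the self-adjoint map and the Hermitian form
\[
S=\frac{B-B^{-1}}{2i},\qquad Q(v)=\ip v{Sv}=\Im\ip v{Bv}.
\]
We may assume that $Q$ is not definite. Indeed, if $B$ has a null eigenvector,
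then $Q$ vanishes on it. Otherwise $B$ is diagonal in an orthogonal basis $x,y$,
and by changing the sign of one eigenvalue if necessary we get $Q(x)Q(y)\le0$.

If $P$ is positive definite, choose $v\ne0$ with $Q(v)=0$. In the indefinite case
we claim that $Q(v)=0$ for some negative $v$. From $G+G^{-1}=2-4S^2$ we get
$\Re\ip e{Ge}=-2\ip{Se}{Se}$, so $Se$ is positive. Hence $Su$ is positive for
some negative $u$ near $e$, and $(Su)^\perp$ is spanned by a negative vector
$u'$. Suppose $Q$ has no zero on the connected set of negative vectors. Then
$Q(u)Q(u')>0$, while $\ip{u'}{Su}=0$. So $u,u'$ is a $Q$-orthogonal basis and $Q$
is definite, a contradiction.

In both cases $\ip v{Bv}$ is real, so Lemma~\ref{lem:swap} gives a unitary
involution $K$ with $KBv=v$. The line $v^\perp$ is positive.
\end{proof}

\begin{lemma}\label{lem:block}
For every nonscalar $G\in\U(V)$, one of the following holds.
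\begin{itemize}
\item[(a)] $G$ is nonscalar on some invariant plane of signature $(1,1)$.
\item[(b)] For some $\alpha$ with $|\alpha|=1$, the map $T=\alpha^{-1}G-1$ has a
chain $y\mapsto x\mapsto e\mapsto0$ with $e$ null, $\ip ex=0$ and $\ip xx=1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G$ has a negative eigenvector, it is diagonal in an orthogonal basis and (a)
holds. Suppose it has none. Splitting off positive eigenvectors one at a time, we
reach a null eigenvector $e$, with eigenvalue $\alpha$. Since $G^{-1}$ is the
adjoint of $G$, the number $1/\bar\alpha$ is also an eigenvalue. If
$|\alpha|\ne1$, the two null eigenvectors span a plane as in (a).

If $|\alpha|=1$, then $T=\alpha^{-1}G-1$ has image $(\ker T)^\perp$. As $\ker T$
contains $e$ but no negative vector, $\ker T\subset e^\perp$. So $e=Tx$ for some
$x$. If $\ip ex\ne0$, then $\spn(e,x)$ is a plane as in (a). Otherwise write
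$\ker T=\C e\oplus F$ with $F$ positive definite, and subtract from $x$ its
projection to $F$. Now $x\perp\ker T$, so $x=Ty$ for some $y$. By (F1), $x$ is
positive, and rescaling gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
The case $g=1$ is trivial, so let $G\in\SU(V)$ be a lift of $g\ne1$. Call a
$G$-invariant subspace $H$ \emph{good} if it contains a negative vector and there
are $B,K\in\U(H)$ with
\[
B^2=G|_H,\qquad K^2=1,\qquad KB=L\oplus q,
\]
where $L$ is bireflectional and $q$ is a scalar acting on a positive line.

\medskip\noindent\emph{Step 1: for a suitable lift $G\in\SU(V)$, a good subspace
exists.}
In case (a) of Lemma~\ref{lem:block}, apply Lemma~\ref{lem:null} to the invariant
plane. Multiply $G$ by an $(n+1)$st root of unity so that $\Re\ip e{Ge}<0$ for
the resulting null vector $e$. The plane is then good by
Lemma~\ref{lem:rootplane}.

In case (b), multiply $G$ by such a root of unity so that $\alpha\ne-1$, and put
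$H=\spn(e,x,y)$. Since $1+T$ preserves $\ip yx$ and $\ip yy$, we have $\ip ye=-1$
and $\Re\ip yx=-\frac12$. In particular $H$ contains a negative vector, so it has
signature $(2,1)$. On $H$ the nilpotent map $\log(1+T)$ is skew-adjoint, so
\[
N=\exp\bigl(\tfrac12\log(1+T)\bigr)=1+\tfrac12T-\tfrac18T^2
\]
is unitary. Put $B=\mu N$ with $\mu^2=\alpha$, so that $B^2=G|_H$. For each
$s\in\R$ there is $t\in\R$ such that $v=y+isx+te$ is null, and then
\[
\ip v{Nv}=\tfrac12\ip v{x+ise}-\tfrac18\ip ve=\tfrac12\ip yx-is+\tfrac18 .
\]
These values fill the line $-\frac18+i\R$. Since $\mu\notin i\R$, we can choose
$s$ so that $\ip v{Bv}$ is real and nonzero. Lemma~\ref{lem:swap} gives an
involution $K\in\U(H)$ with $KBv=2v$. The unitary map $KB$ then also has the
eigenvalue $\frac12$. The two null eigenvectors span a plane of signature
$(1,1)$, on which $KB$ is bireflectional by Lemma~\ref{lem:plane}. So $H$ is
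good.

\medskip\noindent\emph{Step 2: enlarging a good subspace.}
Let $H$ be good. Then $H^\perp$ is positive definite, so if $\dim H^\perp\ge2$ it
contains a $G$-invariant plane $P$. Lemma~\ref{lem:rootplane}, applied to
$q^2G|_P$, gives $B_1,K_1$ with $K_1B_1=1\oplus q_1$. The map $B\oplus q^{-1}B_1$
is a square root of $G|_{H\oplus P}$, and
\[
(K\oplus K_1)(B\oplus q^{-1}B_1)=(L\oplus q\oplus q^{-1})\oplus q^{-1}q_1 .
\]
By Lemma~\ref{lem:plane}, $q\oplus q^{-1}$ is bireflectional. So $H\oplus P$ is
good.

\medskip\noindent\emph{Step 3: conclusion.}
We may now assume $\dim H^\perp\le1$. Note that $\det(G|_H)=\det(KB)^2=q^2$. If
$H=V$, then $q=\pm1$. Otherwise $G=q^{-2}$ on the line $H^\perp$, and we extend
$B$ by $q^{-1}$ and $K$ by $1$. In both cases $B^2=G$ and $KB$ is bireflectional
on $V$. Hence $B=K\cdot KB$ is a product of three involutions.

The square of a product of two involutions $a,b$ is $a\cdot bab$, again a product
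of two. So the element of Section~\ref{sec:lower} shows that three is optimal.

Finally, write $g=(abc)^2$ with involutions $a,b,c$. Since $g\ne1$, we can move
identity factors so that $b\ne1$. Put $x=ab$ and $y=cb$. Then
$xyx^{-1}y^{-1}=(abc)^2=g$, $bxb=x^{-1}$ and $byb=y^{-1}$.
\end{proof}

\end{document}
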